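# Cut once, then cancel: a short proof of symbolic reduction for quadratic twisted equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diekert, Frid, Natterer and Thumm proved that free reduction of a quadratic twisted expression with rational constraints can be carried out symbolically in a finite automaton. We give a short proof, with the same constants, in which one cancellation lemma replaces their table of substitutions. We also give a short proof of their Catalan characterization of palindrome length.

## 1. Known results and what is new

Wicks [12] described the commutators in a free group by cancellation-free forms. Edmunds [8], Comerford and Edmunds [3], and Culler [4] treated general quadratic words, without twists or constraints. Diekert and Elder [5] solved general twisted equations in PSPACE by recompression.

Diekert, Frid, Natterer and Thumm extended the elementary method of [3] to twists and rational constraints. Their main result [6, Theorems 21 and 22] is restated as Theorems 1 and 2 below. To my knowledge, theirs is the only proof in this generality. It uses two lemmas on syllables and five cases comprising twelve substitutions. Its weight estimate rests on a table of thirty bounds, whose verification is left to the reader.

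**What is new here is the proof** in Section 3, which rests on three observations.

1. Syllables can be counted in the value of an expression, so no syllable lemmas are needed.
2. New variables can be made by copying orbits and taking quotients. Their stabilizers then need not be computed, and constants need no separate case.
3. Symbols whose values have different lengths lie in different orbits. Hence cancelling a whole symbol costs nothing, whatever the twist. One cut turns any partial cancellation into a sequence of whole ones, and the syllable that disappears pays for this cut.

The two moves we use are modelled on Stallings's subdivisions and folds [11]. Their combination is the Nielsen step familiar from quadratic word equations [10]. The automaton, its weight function and the deductions in Section 4 come from [6]. We prove those deductions again and assume no result of [6].

Section 5 is independent of the rest. It gives a new proof of the main application in [6].

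## 2. Statements

We use the setting of [6]. Fix a finite group $G$, a homomorphism $\operatorname{sgn}\colon G\to\{\pm1\}$, and a central involution $\iota$ of negative sign. A *$G$-monoid* is a monoid with a right $G$-action in which positive elements act by automorphisms and negative elements by anti-automorphisms. The free monoid on a $G$-set is an example. Write $\bar u=u^\iota$. A word is *freely reduced* if it has no factor $s\bar s$ with $s$ a symbol. Deleting such factors gives its free reduction $\operatorname{red}(u)$.

Fix a finite $G$-set $A$ of *constants*; we allow $\bar a=a$. Let
$$\mu_A\colon A^*\to N_A=\{0,1\}\cup(A\times A)$$
be the $G$-homomorphism that sends the empty word to $1$, words that are not freely reduced to $0$, and every other word to its first and last letters. Rational constraints are expressed through a fixed $G$-homomorphism $\mu_\bot\colon A^*\to N$ to a finite $G$-monoid, where $\mu_A=\nu\mu_\bot$ for a $G$-homomorphism $\nu$.

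A *context* $C=(X,\mu)$ consists of a finite $G$-set $X$ of *variables*, disjoint from $A$, and a $G$-homomorphism $\mu\colon(A\cup X)^*\to N$ extending $\mu_\bot$, with $\nu\mu(x)\ne0$ for all $x\in X$.

A *substitution* $\tau\colon(X,\mu)\to(X',\mu')$ is a $G$-homomorphism $(A\cup X)^*\to(A\cup X')^*$ fixing $A$, such that $\mu=\mu'\tau$ and every variable of $X'$ occurs in some $\tau(x)$. It is *basic* if $|\tau(x)|\le3$ for all $x$. Put $\tau_*(w)=\operatorname{red}(\tau(w))$. Let $\mathrm{TS}(C)$ be the set of substitutions from $C$ to $C_\bot=(\emptyset,\mu_\bot)$.

A variable, or its orbit, is *palindromic* if a negative element fixes the variable. A word is *quadratic* if each orbit of variables occurs in it at most twice, and each palindromic orbit at most once. An *expression* is a freely reduced word over $A\cup X$.

A *state* is a pair $E=(C,w)$, taken up to isomorphism, such that:

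- $\mathrm{TS}(C)\neq\emptyset$, and $\nu\mu(x)\neq1$ for all $x\in X$;
- $w$ is a quadratic expression in which no palindromic variable occurs.

A word $v$ over such a context is *cancellation-free* ("reduced" in [6]) if $\nu\mu(v)\ne0$. Equivalently, $\sigma(v)$ is freely reduced for one, and hence every, $\sigma\in\mathrm{TS}(C)$. The state is cancellation-free if $w$ is. Let $\operatorname{syl}(w)$ count the *syllables* of $w$, that is, its maximal nonempty cancellation-free factors. The *weight* of $E$ is
$$4\operatorname{syl}(w)+2|X/G|+|w|.$$

A *transition* $(C,w)\to(C',w')$ is a basic substitution $\tau\colon C\to C'$ with $\tau_*(w)=w'$. The automaton $\mathcal A_\lambda$ consists of the states of weight at most $\lambda$ and the transitions between them.

**Theorem 1.** *Let $(C,w)$ be a state of $\mathcal A_\lambda$ and let $\sigma\in\mathrm{TS}(C)$. There are a path $\tau_1,\dots,\tau_n$ in $\mathcal A_\lambda$ from $(C,w)$ to a cancellation-free state $(C',w')$, and $\sigma'\in\mathrm{TS}(C')$, such that $\sigma=\sigma'\tau_n\cdots\tau_1$.*

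**Theorem 2.** *Let $w$ be a quadratic expression over any context $C=(X,\mu)$, and put $\lambda=7|w|+2|X/G|$. One can compute cancellation-free states $(C_i,w_i)$ and substitutions $\tau_i\colon C\to C_i$, for $1\le i\le k$, such that $(\tau_i)_*(w)=w_i$ and*
$$\{\sigma_*(w):\sigma\in\mathrm{TS}(C)\}=\bigcup_{i=1}^k\{\sigma'(w_i):\sigma'\in\mathrm{TS}(C_i)\}.$$
*More precisely, $(\sigma'\tau_i)_*(w)=\sigma'(w_i)$ for all $\sigma'\in\mathrm{TS}(C_i)$. The states can be computed in time $2^{O(\lambda\log\lambda)}$, which also bounds $k$. The implicit constant depends only on $G$, $A$ and $N$.*

A system of equations $u_j=v_j$, $1\le j\le n$, over $C$ is *quadratic* if the word $u_1v_1\cdots u_nv_n$ is. Its solutions are the $\sigma\in\mathrm{TS}(C)$ with $\sigma_*(u_j)=\sigma_*(v_j)$ for all $j$.

**Corollary 3** ([6, Corollary 24]). *Solvability of quadratic systems is decidable in PSPACE. An EDT0L description of the solution set can be computed in polynomial space.*

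## 3. Proof of Theorem 1

A *configuration* $(X,\sigma,w)$ consists of:

- a finite $G$-set $X$ of variables;
- an equivariant assignment $\sigma$ of nonempty freely reduced words over $A$ to the variables, extended by $\sigma(a)=a$;
- a quadratic word $w$, not necessarily freely reduced, in which no palindromic variable occurs.

We call $\sigma(s)$ the *value* of the symbol $s$. If $w$ is freely reduced, a configuration is just a state together with an element of $\mathrm{TS}(C)$: take $\mu=\mu_\bot\sigma$. Any $\tau$ with $\sigma=\sigma'\tau$ respects these constraints, so we may ignore them from now on.

For a nonempty word $W\in A^*$, the number $\operatorname{syl}(W)$ is one more than the number of occurrences of factors $a\bar a$ in $W$. In $\sigma(w)$ these occur only at junctions between symbols of $w$. Hence $\operatorname{syl}(w)=\operatorname{syl}(\sigma(w))$, and
$$\text{weight}=4\operatorname{syl}(\sigma(w))+\text{size},\qquad\text{where }\ \text{size}=2|X/G|+|w|.$$

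We use two moves. Each produces a configuration $(X',\sigma',w')$ and a substitution $\tau$ with $\sigma=\sigma'\tau$ and $\operatorname{red}(w')=\tau_*(w)$. These properties are preserved under composition.

**Cut.** Let $x$ be a variable occurring in $w$, with $\sigma(x)=uv$ and $u,v\ne1$. The stabilizer of $x$ contains only positive elements, so it fixes $\sigma(x)$ letter by letter. We may therefore replace the orbit $x^G$ by two copies $x_1^G$ and $x_2^G$, and extend
$$\tau(x)=x_1x_2,\qquad\sigma'(x_1)=u,\qquad\sigma'(x_2)=v$$
equivariantly. Put $w'=\tau(w)$. Each new orbit is nonpalindromic and occurs as often as $x^G$ did. We have added one orbit and at most two symbols. Thus *a cut leaves $\sigma(w)$ unchanged and raises the size by at most $4$.*

**Fold.** Let $st$ be two adjacent symbols of $w$ with $\sigma(\bar s)=\sigma(t)$. In the $G$-set $A\cup X$, identify $\bar s^\alpha$ with $t^\alpha$ for every $\alpha\in G$. Identified symbols have equal values. So $\sigma$ descends to the quotient, no two constants are identified, and we can write the quotient as $A\cup X'$. Let $\tau$ be the quotient map, and obtain $w'$ from $\tau(w)$ by deleting the image of this factor $st$.

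To see that this is a configuration, we need only check the orbit of $\tau(t)$, and only if it consists of variables. If $s$ and $t$ were in the same orbit, it no longer occurs. Otherwise it occurs at most $2+2-2$ times. It is then also nonpalindromic, because the function $\bar s^\alpha,t^\alpha\mapsto\operatorname{sgn}\alpha$ is well defined on the two old orbits and descends to the quotient.

*A fold lowers the size, and lowers it by $4$ if $s$ and $t$ lie in different orbits.* It deletes a nonempty factor $\bar cc$ from $\sigma(w)$. This destroys an occurrence of some $a\bar a$ and creates at most one, so *a fold does not raise $\operatorname{syl}(\sigma(w))$.* Deleting a factor $s\bar s$ from $w$ is a fold with $\tau=\mathrm{id}$.

**Lemma 4.** *Let $st$ be adjacent symbols of $w$ such that one of $\sigma(\bar s)$ and $\sigma(t)$, call it $d$, is a prefix of the other. Then at most one cut, followed by one fold, deletes the factor $\bar dd$ at this junction from $\sigma(w)$ without raising the size.*

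*Proof.* If the two values have equal length, fold. Otherwise $s$ and $t$ lie in different orbits, because $G$ preserves length, and the symbol with the longer value is a variable. Cut it so that the piece next to the other symbol has a value of length $|d|$. The other symbol is unaffected. Now fold these two symbols, which lie in different orbits. The size changes by at most $4-4=0$. ∎

*Proof of Theorem 1.* Suppose that $\sigma(w)$ is not freely reduced. By induction, it suffices to find one transition $\tau$, with $\sigma=\sigma'\tau$, that shortens $\sigma(w)$ and does not raise the weight. Choose adjacent symbols $st$ of $w$ with
$$\sigma(s)=u\bar c,\qquad\sigma(t)=cv,\qquad c\neq1,\qquad uv\text{ freely reduced}.$$
If $u$ or $v$ is empty, apply Lemma 4 once.

Otherwise, cut $s$ into $s_1s_2$ with values $u$ and $\bar c$. The left half of the factor $\bar cc$ is now spelled by whole symbols. Hence the value of the symbol just left of the centre cancels completely against the text to its right, and Lemma 4 applies at the centre. Afterwards, what remains of the left half is still spelled by whole symbols. Repeat until exactly $\bar cc$ has been deleted.

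The size has grown by at most $4$, the cost of the initial cut. Since $u,v\ne1$ and $uv$ is freely reduced, $\sigma(w)$ has lost a syllable. So the weight has not grown.

In either case, finish by freely reducing the current word. We obtain a state of no greater weight, with a shorter value.

It remains to check that the composite substitution $\tau$ is basic. Two successive cuts divide a variable into at most three pieces, and folds send symbols to symbols. So it suffices to show that we made at most two cuts, all before the first fold. This is clear if Lemma 4 was used only once.

If it was used again, then the right neighbour of $s_2$ had a value shorter than $c$. So $t$ was cut along with $s$, say $t=s^\alpha$. Its first piece cannot be $s_2^\alpha$, whose value has length $|c|$. Thus $st$ became $s_1s_2s_1^\alpha s_2^\alpha$. The first use of the lemma cuts $s_2$ into $s_3s_4$ and folds $s_4s_1^\alpha$, leaving
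$$s_1\,s_3\,s_3^\alpha\,s_4^\alpha.$$
The middle symbols have values of equal length. So the second use needs no cut, and it removes $s_3$, which is all that remained of $\bar c$. ∎

## 4. The algorithmic consequences

*Proof of Theorem 2.* Call a state $(C',w')$ of $\mathcal A_\lambda$ *initial* if $w'=\tau_*(w)$ for some basic substitution $\tau\colon C\to C'$. We first show that every $\sigma\in\mathrm{TS}(C)$ factors through such a $\tau$.

In each palindromic orbit, choose a variable $x$ and a negative $\alpha$ fixing it. The stabilizer $G_x$ is $H\cup H\alpha$, where the subgroup $H$ of its positive elements is normal and contains $\alpha^2$. The words over $A$ fixed by $G_x$ are exactly
$$uau^\alpha,\qquad u\text{ fixed by }H,\quad a\in A\cup\{1\}\text{ fixed by }G_x.\tag{1}$$
Write $\sigma(x)$ in this form. Substitute $x\mapsto yay^\alpha$, where $y$ is a new variable with stabilizer $H$ and value $u$. This extends equivariantly because $G_x$ fixes $yay^\alpha$. Then erase all variables with empty value.

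The resulting substitution $\tau$ is basic and does not increase the number of orbits. The word $\tau(w)$ is quadratic and contains no palindromic variable. Its value $\sigma(w)$ is a product of $|w|$ freely reduced words. So we have a configuration of weight at most
$$4|w|+2|X/G|+3|w|=\lambda,$$
and free reduction gives an initial state.

Let $(C_i,w_i)$ be the cancellation-free states reachable in $\mathcal A_\lambda$ from initial states. Let $\tau_i\colon C\to C_i$ be the composite along one such route. For $\sigma'\in\mathrm{TS}(C_i)$ we have
$$(\sigma'\tau_i)_*(w)=\sigma'_*(w_i)=\sigma'(w_i).$$
By Theorem 1, every $\sigma_*(w)$ arises in this way, since this value does not depend on the route chosen to $(C_i,w_i)$.

A state of $\mathcal A_\lambda$ is specified by one pair $(G_x,\mu(x))$ per orbit and a word of length at most $\lambda$ over $O(\lambda)$ symbols. So states and basic substitutions have descriptions of $O(\lambda\log\lambda)$ bits, which can be checked in polynomial time. In particular, $\mathrm{TS}(C)\ne\emptyset$ means that each $\mu(x)$ is the image of a word fixed by $G_x$. This is a lookup in a fixed finite table, computable in $N$ from the letters fixed by the positive part of $G_x$ and from (1). Enumeration and graph search now give the time bound. ∎

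*Proof of Corollary 3.* Add a free orbit $\#^G$ to $A$, obtaining $B$. As the new $\mu_\bot$, record three things about a word: its old image after erasing $\#^G$, its image under $\mu_B$, and whether it contains a letter of $\#^G$. Give each variable $x$ the constraint $(\mu(x),\nu\mu(x),\text{no})$, so that $\mathrm{TS}(C)$ is unchanged. Put
$$w=\operatorname{red}(\bar u_1v_1\#\cdots\bar u_nv_n\#).$$
Then $\sigma$ is a solution if and only if $\sigma_*(w)=\#^n$.

Take $\lambda$ and the initial states as in Theorem 2. We claim that the solutions are exactly the composites from $C$, through an initial state and along $\mathcal A_\lambda$, to $(C_\bot,\#^n)$. Every such composite is clearly a solution.

Conversely, a solution $\sigma$ leads to a cancellation-free state $(C',w')$ with $\sigma'(w')=\#^n$. The values of its variables are nonempty factors of the words $\sigma(x)$, so they avoid $\#$. Hence $w'=\#^n$. Now substitute $x\mapsto\sigma'(x)$ if $|\sigma'(x)|\le2$, and otherwise $x\mapsto axb$, where $a$ and $b$ are the first and last letters of $\sigma'(x)$. This transition does not raise the weight, and repeating it leads to $(C_\bot,\#^n)$.

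Reachability in this automaton is in PSPACE by Savitch's theorem, and its edges can be listed in polynomial space. With a fixed supply of variable names, the edge labels extend to endomorphisms of one finitely generated free monoid. Apply the accepted composites to a word listing the variables of $C$ with separators. This produces exactly the encoded solutions, and is an EDT0L description in the rational-control form of Asveld [1]. If the constraints allow several contexts $C$, start from all of them. ∎

## 5. Palindrome length

Let $y^\rho$ be the reversal of $y\in A^*$. Let $\operatorname{pl}(w)$ be the least number of palindromes whose product has the same free reduction as $w$. Put $y^{[k]}=\bar y$ for even $k$ and $y^{[k]}=y^\rho$ for odd $k$. Let $P_1$ be the set of palindromes, including the empty word, and for $n\ge2$ let
$$P_n=\{y^{[n]}pqy:\ y\in A^*,\ p\in P_i,\ q\in P_j,\ i,j\ge1,\ i+j=n\}.$$
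Unfolding this definition gives one pattern for each full binary tree with $n$ leaves.

**Theorem 5** ([6, Theorem 32]). *For $n\ge1$, a freely reduced word $w$ satisfies $\operatorname{pl}(w)\le n$ if and only if $w\in P_n$.*

The proof in [6] uses a table of fifteen rewriting rules. Liao [9] proves the case in which $\bar a\ne a$ for all $a$, using Coxeter groups, a theorem of Dyer [7] and noncrossing matchings. We show directly that a suitable grammar is closed under free reduction, as is done for the cancellation norm in [2]. The first-letter decomposition below is standard; compare [9]. A twisted rotation then moves any cancellation to the front of the word.

Let $L_0,L_1,\ldots\subseteq A^*$ be the smallest sets such that
$$1\in L_k,\qquad A\subseteq L_1,\qquad L_iL_j\subseteq L_{i+j},\qquad aL_ka^{[k]}\subseteq L_k\quad(a\in A).\tag{2}$$
Then $L_k\subseteq L_{k+1}$, all palindromes lie in $L_1$, and all words of $L_0$ reduce to $1$.

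**Lemma 6.** *Each $L_k$ is closed under deleting a factor $a\bar a$.*

*Proof.* Suppose $av\in L_k$ with $a\in A$. The first letter was introduced by the second or the fourth rule of (2). Induction on the derivation gives, accordingly, one of the following:

- (i) $k\geq1$ and $v\in L_{k-1}$;
- (ii) $v=pa^{[i]}q$ with $p\in L_i$, $q\in L_j$ and $i+j=k$.

In both cases $v\in L_{k+1}$. In both cases also $va^{[k+1]}\in L_k$; for (ii), use $a^{[k+1]}=(a^{[i]})^{[j]}$.

Thus the rotation $av\mapsto va^{[k+1]}$ preserves $L_k$. So does its inverse, since the rotation permutes the finitely many words of each length. We can rotate a factor $a\bar a$ to the front and rotate back after deleting it. It therefore suffices to show that $a\bar av\in L_k$ implies $v\in L_k$.

In case (i), $\bar av\in L_{k-1}$, so $v\in L_k$. In case (ii), $\bar av=pa^{[i]}q$. If $p$ is empty, then $v=q\in L_k$. Otherwise $p=\bar ap'$. Its rotation $p'a^{[i]}$ lies in $L_i$, so $v=p'a^{[i]}q\in L_k$. ∎

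*Proof of Theorem 5.* A product of $n$ palindromes lies in $L_n$. So $\operatorname{pl}(w)\le n$ implies $w\in L_n$, by Lemma 6. Since $w$ is freely reduced, every factor from $L_0$ in its derivation is empty and can be omitted. The sets $P_k$ satisfy (2) for positive indices, so $w\in P_n$.

For the converse we argue as in [6]. It suffices to show that $y^{[n]}g_1\cdots g_ny$ is a product of $n$ palindromes in the free group whenever the $g_i$ are palindromes. For $n=0$ this says $\bar yy=1$. For $n\geq1$, the words $(y^{[n]})^\rho$ and $y^{[n-1]}$ are inverse to each other, so in the free group
$$y^{[n]}g_1\cdots g_ny=\bigl(y^{[n]}g_1(y^{[n]})^\rho\bigr)\bigl(y^{[n-1]}g_2\cdots g_ny\bigr).$$
The first factor is a palindrome, and induction applies to the second. ∎
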